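\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hm}{\mathfrak{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Conformal upper bounds via Parseval's identity]
{Conformal upper bounds for the harmonic mean of eigenvalues via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian manifold of dimension $m\ge2$.
H.~Chen bounded the harmonic mean of its first $m$ nonzero Neumann eigenvalues in terms of the conformal volume and determined the case of equality.
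We give a short, self-contained proof of this theorem.
It rests on one fact: each eigenfunction carries less than $1/m$ of the energy of a balanced conformal map into a sphere.
The same method gives Chen's bounds for Steklov eigenvalues and for submanifolds of space forms.
\end{abstract}

\maketitle

\section{Introduction}
Conformal maps into spheres have been a standard source of sharp eigenvalue estimates since the work of Hersch \cite{Her70}.
In this paper, we simplify the proof of Chen's estimate \cite{Che22} for the harmonic mean
\begin{equation*}
\Hm(a_1,\dots,a_m)=m\,(a_1^{-1}+\dots+a_m^{-1})^{-1}
\end{equation*}
of the lowest eigenvalues, including its equality case.

\subsection{Conformal upper bounds for Neumann eigenvalues}
Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $m\ge2$ and volume $V(M)$, and its boundary may be empty.
We write
\begin{equation*}
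0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to+\infty
\end{equation*}
for the spectrum of $-\Delta$, with the Neumann condition on $\partial M$.

A smooth map $\phi$ from $M$ to a Euclidean space is \emph{conformal} if $\langle d\phi,d\phi\rangle=fg$, where necessarily $f=|d\phi|^2/m$.
Its volume is $V(\phi)=\int_Mf^{m/2}$.
It is \emph{non-degenerate} if $f>0$ almost everywhere.
Thus branched maps are allowed; the proofs are the same if the definitions below admit only immersions.

\begin{defn}[\cite{LY82}]
For a non-degenerate conformal map $\phi:M\to\Sn$, put
\begin{equation*}
V_c(M,n,\phi)=\sup_{\gamma\in\Conf(\Sn)}V(\gamma\circ\phi).
\end{equation*}
The \emph{$n$-conformal volume} $V_c(M,n)$ is the infimum of this quantity over all such $\phi$.
\end{defn}

The extremal manifolds are described by the following condition.
\begin{itemize}
\item[\textbf{(C1)}] After $g$ is multiplied by a constant, $M$ has a minimal isometric immersion into $\Sn$ whose coordinates lie in the eigenspace of $\lambda_1$.
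\end{itemize}

Li and Yau \cite{LY82} ($m=2$) and El Soufi and Ilias \cite{ESI86} ($m\ge3$) bounded $\lambda_1$ by the conformal volume.
Chen showed that $\lambda_1$ can be replaced by a harmonic mean, and our main purpose is to reprove this result.

\begin{thm}[{\cite[Theorem 1.3]{Che22}}]\label{thm-N}
Whenever $V_c(M,n)$ is defined,
\begin{equation}\label{eq-N}
\Hm(\lambda_1,\dots,\lambda_m)\le m\Bigl(\frac{V_c(M,n)}{V(M)}\Bigr)^{2/m}.
\end{equation}
If equality holds, then $\lambda_1=\dots=\lambda_m$ and (C1) is satisfied.
Conversely, equality holds for every closed $M$ satisfying (C1).
\end{thm}

Let us recall the earlier argument.
Chen balances a conformal map and then rotates it by a QR-decomposition, a device also found in \cite{WX18}, so that its $k$-th coordinate is a test function for $\lambda_k$.
Most of the work lies in the equality case, because the infimum $V_c(M,n)$ is not known in advance to be attained.
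There one takes a weak $W^{1,m}$-limit of a minimizing sequence and upgrades it to a strong $W^{1,2}$-limit by compact embedding and lower semicontinuity.
One then identifies each coordinate of the limit as an eigenfunction, and goes through the estimate again to compare the $n+1$ eigenvalues involved.

The QR method is also used by Chen and Gao \cite{CG26} in curved ambient spaces.
Very recently, Wang and Zeng \cite{WZ26} used a matrix comparison to bound $\Hm(\lambda_1,\dots,\lambda_{m+1})$ on closed manifolds.
Their bound involves a conformal volume--Willmore energy, which dominates the conformal volume, so it does not contain Theorem~\ref{thm-N}.
For its general equality case they refer to the arguments of \cite{Che22,LY82}.

We choose no coordinates and do not use the min-max principle.
Instead we expand the map itself in eigenfunctions.
Parseval's identity then writes the deficit as a sum of nonnegative terms; see \eqref{eq-def}.
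This one formula does three things:
\begin{itemize}
\item its sign gives \eqref{eq-N};
\item its terms with $k>m$ push a minimizing sequence into a fixed finite-dimensional space of smooth maps, so the Bolzano--Weierstrass theorem replaces the weak convergence argument;
\item its term with $k=1$ gives $\lambda_1=\lambda_m$, after which all coordinates of the limit are first eigenfunctions at once.
\end{itemize}

Several ingredients are borrowed.
The balancing and the use of H\"older's inequality come from \cite{Her70,LY82,ESI86}.
The pointwise bound \eqref{eq-height}, its role in excluding equality, and the comparison of $1/\lambda_k$ with $1/\lambda_m$ all occur in \cite{Che22}; a matrix form of this comparison is in \cite[Sect.~3.2]{WZ26}.
The spectral decomposition of an immersion underlies B.-Y.~Chen's theory of submanifolds of finite type \cite{BYC84}.
Estimating an eigenvalue sum through a bounded density of known total mass is the idea of \cite{LY83}.
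That a balanced map with small deficit is close to an eigenspace is the starting point of the stability theory for $\lambda_1$ in \cite{KNPS21}.

\subsection{Conformal upper bounds for Steklov eigenvalues}
Suppose $\partial M\ne\emptyset$, and let $\nu$ be the outward unit normal.
The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\to+\infty$ are the numbers $\sigma$ for which some harmonic function $v\not\equiv0$ satisfies $\partial_\nu v=\sigma v$ on $\partial M$.
Let $B^n$ be the closed unit ball of $\mathbb{R}^n$.

\begin{defn}[\cite{FS11}]\label{def-rc}
The \emph{relative $n$-conformal volume} is
\begin{equation*}
V_{rc}(M,n)=\inf_\phi V_{rc}(M,n,\phi),\qquad
V_{rc}(M,n,\phi)=\sup_{\gamma\in\Conf(B^n)}V(\gamma\circ\phi).
\end{equation*}
Here $\phi:M\to B^n$ runs over the conformal maps with $\phi(\partial M)\subset\partial B^n$ that are non-degenerate, in the sense that $f>0$ almost everywhere on $M$ and on $\partial M$.
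\end{defn}

The counterpart of (C1) reads as follows.
\begin{itemize}
\item[\textbf{(C2)}] There is a conformal harmonic map $\psi:M\to B^n$, with coordinates in the eigenspace of $\sigma_1$, which sends $\partial M$ to $\partial B^n$ and meets $\partial B^n$ orthogonally there.
After $g$ is multiplied by a constant, $\psi$ is isometric along $\partial M$, and it is a minimal isometric immersion if $m>2$.
\end{itemize}

The next theorem extends the bound of Fraser and Schoen \cite{FS11} for $\sigma_1$.

\begin{thm}[{\cite[Theorem 1.8]{Che22}}]\label{thm-S}
Whenever $V_{rc}(M,n)$ is defined,
\begin{equation}\label{eq-S}
\Hm(\sigma_1,\dots,\sigma_m)\,V(\partial M)\le m\,V_{rc}(M,n)^{2/m}\,V(M)^{1-2/m}.
\end{equation}
If equality holds, then $\sigma_1=\dots=\sigma_m$ and (C2) is satisfied.
\end{thm}

\subsection{Reilly inequalities in space forms}
Let $\mathbb{R}^n(c)$ be the simply connected space form of curvature $c\in\{-1,0,1\}$.
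Formula \eqref{eq-def} also gives Chen's extrinsic bound.

\begin{thm}[{\cite[Theorem 1.13]{Che22}}]\label{thm-R}
If $M$ is a closed submanifold of $\mathbb{R}^n(c)$ with mean curvature vector $\mathbf{H}$, then
\begin{equation}\label{eq-R}
\Hm(\lambda_1,\dots,\lambda_m)\le\frac{m}{V(M)}\int_M(c+|\mathbf{H}|^2).
\end{equation}
Equality holds exactly when $\lambda_1$ itself equals the right-hand side.
\end{thm}

As in \cite{Che22}, the extremal submanifolds are therefore those found by Reilly \cite{Rei77} and El Soufi and Ilias \cite{ESI92}.
Namely, either $c=1$ and $M$ is minimal in $\Sn$ with $\lambda_1=m$, or $M$ is minimal in a geodesic sphere of intrinsic curvature $\lambda_1/m$.

\medskip
Sect.~\ref{Sect-2} contains the classical facts that we need, with proofs of the two lemmas that are quoted from the literature in \cite[Sect.~3]{Che22}.
Theorem~\ref{thm-N} is proved in Sect.~\ref{Sect-3}.
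The last two sections adapt the argument to Theorems~\ref{thm-S} and~\ref{thm-R}.

\section{Preliminaries}\label{Sect-2}
Nothing in this section is new.

\subsection{Height functions}
Let $\phi$ be conformal with factor $f$, let $b$ be a unit vector, and put $h=\langle\phi,b\rangle$.
For an orthonormal frame $\{e_i\}$, the vectors $d\phi(e_i)$ are mutually orthogonal and have length $\sqrt f$.
If $|\phi|\equiv1$, they are also orthogonal to $\phi$.
Projecting $b$ onto these vectors gives
\begin{equation}\label{eq-height}
|\nabla h|^2\le f\quad\text{in general},\qquad
|\nabla h|^2\le f(1-h^2)\quad\text{if }|\phi|\equiv1 .
\end{equation}
We also recall that an isometric immersion $\psi:M\to\Sn$ satisfies $\Delta\psi=m\mathbf{H}-m\psi$.
Hence it is minimal if and only if $\Delta\psi=-m\psi$ \cite{Tak66}.

\subsection{Conformal transformations of the sphere}
For $a\in\mathbb{R}^{n+1}$ with $|a|<1$, the M\"obius transformation
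\begin{equation*}
\gamma_a(x)=a+\frac{1-|a|^2}{|x+a|^2}\,(x+a),\qquad x\in\Sn,
\end{equation*}
multiplies lengths by $(1-|a|^2)/|x+a|^2$ and extends to a conformal diffeomorphism of $B^{n+1}$.
For $n\ge2$, every element of $\Conf(\Sn)$ is some $\gamma_a$ followed by an isometry (see \cite[p.~259]{ESI86}).

\begin{lem}[\cite{Her70,LY82}]\label{lem-bal}
Let $X$ be a compact Riemannian manifold, and let $\phi:X\to\Sn$ be smooth with $d\phi\ne0$ almost everywhere.
Then $\int_X\gamma_a\circ\phi=0$ for some $a$.
\end{lem}

\begin{proof}
If $a\to b\in\Sn$, then $\gamma_a\circ\phi\to b$ outside the null set $\phi^{-1}(-b)$.
By dominated convergence, the mean value of $\gamma_a\circ\phi$, as a function of $a$, extends continuously to $B^{n+1}$ and is the identity on $\Sn$.
It has a zero, since the ball does not retract onto its boundary.
\end{proof}

\begin{lem}[\cite{LY82,ESI86}]\label{lem-min}
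If $M$ is closed and $\psi:M\to\Sn$ is a minimal isometric immersion, then $V_c(M,n,\psi)=V(M)$.
\end{lem}

\begin{proof}
Write $a=\tanh(t/2)\,b$ with $|b|=1$ and $t\ge0$.
Put $h=\langle\psi,b\rangle$ and $w=\cosh t+h\sinh t$, so that $V(\gamma_a\circ\psi)=\int_Mw^{-m}$.
From $\Delta h=-mh$ and \eqref{eq-height} we get
\begin{equation*}
\partial_t(w^{-m})-\dive(w^{-m}\nabla h)=-m\,w^{-m-1}\bigl(1-h^2-|\nabla h|^2\bigr)\sinh t\le0 .
\end{equation*}
Thus $\int_Mw^{-m}$ is nonincreasing in $t$, and it equals $V(M)$ at $t=0$.
\end{proof}

\section{Proofs for the Neumann eigenvalues}\label{Sect-3}
We now prove Theorem~\ref{thm-N}.
Abbreviate $\Hm=\Hm(\lambda_1,\dots,\lambda_m)$, and fix an orthonormal basis $\{u_k\}_{k\ge0}$ of $L^2(M)$ such that $u_k$ is an eigenfunction for $\lambda_k$.

\subsection{The inequality in \texorpdfstring{\eqref{eq-N}}{(1.1)}}
Let $\Phi:M\to\Sn$ be a conformal map, possibly degenerate, with factor $f$.
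Assume that it is \emph{balanced}, that is, $\int_M\Phi=0$.
Write
\begin{equation*}
\Phi=\sum_{k\ge1}c_ku_k\quad(c_k\in\mathbb{R}^{n+1}),\qquad
E_k=\lambda_k|c_k|^2,\qquad F=\int_Mf .
\end{equation*}

\begin{lem}\label{lem-key}
We have
\begin{equation*}
\sum_{k\ge1}\frac{E_k}{\lambda_k}=V(M),\qquad
\sum_{k\ge1}E_k=mF,\qquad
E_k<F\quad\text{for every }k\ge1 .
\end{equation*}
\end{lem}

\begin{proof}
The two sums are Parseval's identities for $\int_M|\Phi|^2$ and $\int_M|d\Phi|^2$.
(No boundary condition on $\Phi$ is needed, since the form domain of the Neumann Laplacian is all of $W^{1,2}(M)$.)
In particular $F>0$, so for the last assertion we may assume $c_k\ne0$.
The $k$-th coefficient of $h=\langle\Phi,c_k\rangle/|c_k|$ is $|c_k|$, so \eqref{eq-height} gives
\begin{equation*}
E_k\le\int_M|\nabla h|^2\le F-\int_Mfh^2 .
\end{equation*}
Since $h$ is not constant, there is a point where neither $h$ nor $\nabla h$ vanishes.
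There $fh^2>0$, and hence $E_k<F$.
\end{proof}

Define the deficit of $\Phi$ by $\delta(\Phi)=mF/\Hm-V(M)$.
The two sums in Lemma~\ref{lem-key} give
\begin{equation}\label{eq-def}
\delta(\Phi)=\sum_{k=1}^m\Bigl(\frac1{\lambda_k}-\frac1{\lambda_m}\Bigr)(F-E_k)
+\sum_{k>m}\Bigl(\frac1{\lambda_m}-\frac1{\lambda_k}\Bigr)E_k ,
\end{equation}
because the terms containing $1/\lambda_m$ add up to $(\sum_kE_k-mF)/\lambda_m=0$.
Every summand in \eqref{eq-def} is nonnegative, so $\delta(\Phi)\ge0$.

Given a non-degenerate conformal map $\phi:M\to\Sn$, Lemma~\ref{lem-bal} provides a balanced map $\Phi=\gamma_a\circ\phi$.
By $\delta(\Phi)\ge0$ and H\"older's inequality,
\begin{equation}\label{eq-chain}
\frac{\Hm}{m}\le\frac{F}{V(M)}\le\Bigl(\frac{V(\Phi)}{V(M)}\Bigr)^{2/m}
\le\Bigl(\frac{V_c(M,n,\phi)}{V(M)}\Bigr)^{2/m}.
\end{equation}
As $\phi$ is arbitrary, \eqref{eq-N} follows.

\subsection{Equality in \texorpdfstring{\eqref{eq-N}}{(1.1)}}\label{Sect3.2}
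Suppose that equality holds.
Applying \eqref{eq-chain} to a minimizing sequence for $V_c(M,n)$, we obtain balanced conformal maps $\Phi_j$ with $\delta(\Phi_j)\to0$.
Let $N$ be the largest index with $\lambda_N=\lambda_m$.
By \eqref{eq-def},
\begin{equation*}
\Bigl(\frac1{\lambda_m}-\frac1{\lambda_{N+1}}\Bigr)\sum_{k>N}E_k(\Phi_j)\le\delta(\Phi_j)\to0,
\end{equation*}
so the tails $\sum_{k>N}c_k(\Phi_j)u_k$ tend to $0$ in $W^{1,2}(M)$.
The other $N$ coefficients satisfy $|c_k(\Phi_j)|^2\le V(M)$, so they converge along a subsequence.
Therefore
\begin{equation*}
\Phi_j\to\psi=c_1u_1+\dots+c_Nu_N\quad\text{in }W^{1,2}(M).
\end{equation*}
The map $\psi$ is smooth and balanced.
The relations $|\Phi_j|^2=1$ and $m\langle d\Phi_j,d\Phi_j\rangle=|d\Phi_j|^2g$ are quadratic, so they pass to the limit in $L^1$, and likewise $F(\Phi_j)\to F(\psi)$.
Thus $\psi$ is a conformal map into $\Sn$ with $\delta(\psi)=0$.

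Now apply \eqref{eq-def} to $\psi$.
The summand with $k=1$ vanishes and $E_1<F$, so $\lambda_1=\lambda_m=\lambda_N$.
Hence $\Delta\psi=-\lambda_1\psi$, and the conformal factor $f$ of $\psi$ satisfies
\begin{equation*}
0=\tfrac12\Delta|\psi|^2=mf-\lambda_1 .
\end{equation*}
For the metric $(\lambda_1/m)g$, the map $\psi$ is therefore an isometric immersion with $\Delta\psi=-m\psi$, so it is minimal.
This proves (C1).

Conversely, let $M$ be closed and satisfy (C1).
Both sides of \eqref{eq-N} scale in the same way, so we may assume that the immersion is isometric for $g$.
Then $\lambda_1=m$, and $V_c(M,n)\le V(M)$ by Lemma~\ref{lem-min}.
Hence
\begin{equation*}
m=\lambda_1\le\Hm\le m\Bigl(\frac{V_c(M,n)}{V(M)}\Bigr)^{2/m}\le m .
\end{equation*}
This finishes the proof of Theorem~\ref{thm-N}. \qed

\begin{rem}
If $\partial M\ne\emptyset$, then \eqref{eq-N} is strict.
Indeed, the map $\psi$ above would be an immersion with $\partial_\nu\psi=0$.
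\end{rem}

\section{Proofs for the Steklov eigenvalues}\label{Sect-4}
We turn to Theorem~\ref{thm-S}.
There are two changes: the deficit has one more nonnegative term, and $E_k=F$ can occur, as it does for the identity map of $B^m$.
Put $\Hm=\Hm(\sigma_1,\dots,\sigma_m)$, and let $\{v_k\}_{k\ge0}$ be eigenfunctions for the $\sigma_k$ whose boundary values form an orthonormal basis of $L^2(\partial M)$.

\subsection{The inequality in \texorpdfstring{\eqref{eq-S}}{(1.2)}}
For $w\in C^\infty(M)$, put $w_k=\int_{\partial M}wv_k$.
Green's formula gives $\int_M\langle\nabla w,\nabla v_k\rangle=\sigma_kw_k$, so for every $l\ge1$,
\begin{equation}\label{eq-Bessel}
\int_M|\nabla w|^2-\sum_{k=1}^l\sigma_kw_k^2
=\int_M\Bigl|\nabla\Bigl(w-\sum_{k=1}^lw_kv_k\Bigr)\Bigr|^2\ge0 .
\end{equation}
Let $\Phi:M\to B^n$ be conformal with factor $f$, and assume that $|\Phi|=1$ on $\partial M$ and $\int_{\partial M}\Phi=0$.
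Put
\begin{equation*}
c_k=\int_{\partial M}\Phi v_k,\qquad E_k=\sigma_k|c_k|^2,\qquad
F=\int_Mf,\qquad D=mF-\sum_{k\ge1}E_k .
\end{equation*}
Parseval's identity on $\partial M$ reads $\sum_{k\ge1}E_k/\sigma_k=V(\partial M)$.
Applying \eqref{eq-Bessel} to the coordinates of $\Phi$ gives $D\ge0$, and so $F>0$.
If $c_k\ne0$, we apply it to $h=\langle\Phi,c_k\rangle/|c_k|$ and use \eqref{eq-height} to get
\begin{equation}\label{eq-mode-S}
E_k\le\int_M|\nabla h|^2\le F .
\end{equation}
Thus the deficit $\delta(\Phi)=mF/\Hm-V(\partial M)$ is again a sum of nonnegative terms:
\begin{equation}\label{eq-def-S}
\delta(\Phi)=\sum_{k=1}^m\Bigl(\frac1{\sigma_k}-\frac1{\sigma_m}\Bigr)(F-E_k)
+\sum_{k>m}\Bigl(\frac1{\sigma_m}-\frac1{\sigma_k}\Bigr)E_k+\frac{D}{\sigma_m}.
\end{equation}
For $\phi$ as in Definition~\ref{def-rc}, Lemma~\ref{lem-bal} with $X=\partial M$ provides such a map $\Phi=\gamma\circ\phi$, where $\gamma\in\Conf(B^n)$.
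Then
\begin{equation}\label{eq-chain-S}
\Hm\,V(\partial M)\le mF\le m\,V(\Phi)^{2/m}\,V(M)^{1-2/m}.
\end{equation}
Since $V(\Phi)\le V_{rc}(M,n,\phi)$, this proves \eqref{eq-S}.

\subsection{Equality in \texorpdfstring{\eqref{eq-S}}{(1.2)}}
If equality holds, a minimizing sequence gives maps $\Phi_j$ as above with $\delta(\Phi_j)\to0$ and $V(\Phi_j)\to V_{rc}(M,n)$.
Let $N$ be the largest index with $\sigma_N=\sigma_m$.
The remainder $\Phi_j-\sum_{k=1}^Nc_k(\Phi_j)v_k$ has Dirichlet integral $D+\sum_{k>N}E_k$, and its squared norm in $L^2(\partial M)$ is $\sum_{k>N}E_k/\sigma_k$.
Both tend to $0$ by \eqref{eq-def-S}.
So, along a subsequence, $d\Phi_j\to d\psi$ in $L^2(M)$ and $\Phi_j\to\psi$ in $L^2(\partial M)$, where
\begin{equation*}
\psi=c_1v_1+\dots+c_Nv_N .
\end{equation*}
As in Sect.~\ref{Sect3.2}, $\psi$ is smooth and conformal, $|\psi|=1$ on $\partial M$, and $\delta(\psi)=0$.
Being harmonic, it maps into $B^n$.
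From now on $f$, $F$ and $E_k$ refer to $\psi$.

\begin{lem}
We have $\sigma_1=\sigma_m$.
\end{lem}

\begin{proof}
Suppose $\sigma_1<\sigma_m$.
Then $E_1=F>0$ by \eqref{eq-def-S}, so both inequalities in \eqref{eq-mode-S} are equalities for $k=1$.
The second gives $|\nabla h|^2=f$.
The first gives $h=|c_1|v_1$, by \eqref{eq-Bessel} and $\int_{\partial M}h=0$.
As in \cite[Sect.~4.2]{Che22}, we apply \eqref{eq-height} to $\psi|_{\partial M}$ and find
\begin{equation*}
f=|\nabla^{\partial M}h|^2+\sigma_1^2h^2\le f(1-h^2)+\sigma_1^2h^2\quad\text{on }\partial M .
\end{equation*}
Hence $f\le\sigma_1^2$ on the support of $h|_{\partial M}$, and $f=0$ on the rest of $\partial M$.
Since $|\partial_\nu\psi|^2=f$,
\begin{equation*}
\sum_{k=1}^N\sigma_k^2|c_k|^2=\int_{\partial M}f\le\sigma_1^2\,V(\partial M)=\sigma_1^2\sum_{k=1}^N|c_k|^2 .
\end{equation*}
This forces $c_k=0$ for $k\ge m$, so $d\psi$ has rank less than $m$ everywhere.
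By conformality $f\equiv0$, which contradicts $F>0$.
\end{proof}

It follows that $\sigma_1=\sigma_N$ and $\partial_\nu\psi=\sigma_1\psi$.
Thus $\psi$ meets $\partial B^n$ orthogonally, and $f=\sigma_1^2$ on $\partial M$.

Finally, let $m>2$.
The conformal factors of the $\Phi_j$ converge to $f$ in $L^1$, so $V(\psi)\le V_{rc}(M,n)$ by Fatou's lemma.
Since equality holds in \eqref{eq-S}, H\"older's inequality in \eqref{eq-chain-S} is an equality for $\psi$, and so $f$ is constant.
For the metric $\sigma_1^2g$, the map $\psi$ is then a harmonic isometric immersion, hence minimal.
This proves (C2). \qed

\section{Proofs of Reilly inequalities in space forms}\label{Sect-5}
It remains to prove Theorem~\ref{thm-R}.
The space $\mathbb{R}^n(c)$ is conformal to an open subset of $\Sn$.
Composing the immersion of $M$ with this identification and with a suitable $\gamma_a$, we get a balanced conformal immersion $\Phi:M\to\Sn$, with factor $f=e^{2\rho}$.

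The next computation is classical (cf.\ \cite{ESI92}).
Let $R$ be the scalar curvature and $A^\circ$ the trace-free second fundamental form of $M\subset\mathbb{R}^n(c)$, and mark the corresponding quantities of $\Phi$ with a tilde.
The Gauss equations and the conformal transformation laws are
\begin{gather*}
R=m(m-1)(c+|\mathbf{H}|^2)-|A^\circ|^2,\qquad
\tilde R=m(m-1)(1+|\tilde{\mathbf{H}}|^2)-|\tilde A^\circ|^2,\\
f|\tilde A^\circ|^2=|A^\circ|^2,\qquad
f\tilde R=R-2(m-1)\Delta\rho-(m-1)(m-2)|\nabla\rho|^2 .
\end{gather*}
Together they give
\begin{equation*}
f(1+|\tilde{\mathbf{H}}|^2)=c+|\mathbf{H}|^2-\frac2m\Delta\rho-\frac{m-2}{m}|\nabla\rho|^2 .
\end{equation*}
Hence $F\le\int_M(c+|\mathbf{H}|^2)$, and \eqref{eq-R} follows because the deficit \eqref{eq-def} is nonnegative.

If equality holds in \eqref{eq-R}, then $\delta(\Phi)=0$.
The summand with $k=1$ in \eqref{eq-def} gives $\lambda_1=\lambda_m$, so $\lambda_1$ equals the right-hand side of \eqref{eq-R}.
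The converse follows from $\lambda_1\le\Hm(\lambda_1,\dots,\lambda_m)$. \qed

\end{document}
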